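\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{On vector fields and the $B$-canonical splitting of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hague showed that the irreducible subvarieties of a flag variety $G/B$ that are
compatible with its $B$-canonical Frobenius splitting are exactly the Richardson
varieties. This note gives a short proof, valid in every positive characteristic,
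which comes down to comparing two tangent spaces at one point.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Borel subgroup of a semisimple simply-connected group $G$, defined
over an algebraically closed field $k$ of characteristic $p>0$. It goes back to
Ramanathan \cite{Ra} and Mathieu \cite{Mat} that $G/B$ has exactly one
$B$-canonical Frobenius splitting $\psi$, and that every Richardson variety is
compatible with it (cf.\ \cite{BK}, \S2.3 and \S4.1). Hague \cite{Ha} proved that
no other irreducible subvariety is compatible with $\psi$; he reports that Knutson
found this independently. Knutson, Lam and Speyer (\cite{KLS}, \S5) simplified the
argument and extended the result to $G/P$. Both proofs go by induction, restricting
the splitting to one divisor after another. For this they need the normality of all
Richardson varieties, adjunction on these singular varieties, and a proposition of
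Kumar and Mehta \cite{KM}. In this note we prove Hague's converse directly, with
none of these ingredients. The only property of Richardson varieties that we quote
is their irreducibility.

The proof has two steps. First, if a vector field preserves the divisor of a
splitting, then it preserves every compatibly split subvariety. This is a single
integration by parts (Lemma \ref{lem:log}). Second, the divisor of $\psi$ is the
sum of a $B$-stable divisor and a divisor stable under the opposite Borel subgroup
$B^-$. Since $\fb+\fb^-=\fg$, a vector that is tangent to both the $B$-orbit and
the $B^-$-orbit of a point extends to a local vector field preserving both divisors
(Lemma \ref{lem:extend}). So at a general point, a compatibly split subvariety has
the same tangent space as a Richardson variety containing it, and the two must
coincide.

The principle behind the first step has appeared before. For splittings that are
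$(p-1)^{\mathrm{st}}$ powers, Peng and Yu \cite{PY} prove an invariance statement
of this kind by restricting to split divisors. They deduce (\cite{PY}, Theorem D)
that for a splitting given by a Poisson Pfaffian, compatibly split subvarieties are
torus-stable Poisson subvarieties. Lemma \ref{lem:log} is a version for arbitrary
splittings of smooth varieties, with a different proof; no Poisson structure is
needed here. Invariance under a torus that preserves the splitting is in Knutson's
note \cite{Kn}. Logarithmic vector fields are due to Saito \cite{Sa}, and the
second step is a form of the transversality of $B$-orbits and $B^-$-orbits
exploited by Richardson \cite{Ri}.

\section{Local facts on splittings}

\subsection{Review of splittings of smooth varieties}

Our reference is \cite{BK}, Chapter 1. Subvarieties are reduced but may be
reducible, and points are closed points. Throughout this section $X$ is a smooth
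irreducible variety over $k$.

An additive endomorphism $\varphi$ of a $k$-algebra, or of $\cO_X$, is
\textbf{$p^{-1}$-linear} if $\varphi(a^pb)=a\varphi(b)$ for all $a,b$. It is a
\textbf{splitting} if also $\varphi(1)=1$, so that $\varphi(a^p)=a$. A closed
subvariety with ideal sheaf $\mathcal I$ is \textbf{compatibly split} if
$\varphi(\mathcal I)\subseteq\mathcal I$. We use two standard facts.

\begin{enumerate}
\item[(i)] (\cite{BK}, Proposition 1.2.1) Finite unions, intersections and
irreducible components of compatibly split subvarieties are compatibly split.
\item[(ii)] (\cite{BK}, \S1.3) The sheaf of $p^{-1}$-linear endomorphisms of
$\cO_X$ is identified with $\omega_X^{1-p}$. Multiplying a section by a function
$f$ corresponds to replacing $\varphi$ by $g\mapsto\varphi(fg)$.
\end{enumerate}

Fix a point $x\in X$, with local ring $(R,\fm)$. Choose a generator of
$\omega_X^{1-p}$ at $x$, and let $\tau:R\to R$ be the corresponding map. By (ii),
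every $p^{-1}$-linear map $R\to R$ has the form $g\mapsto\tau(fg)$ for a unique
$f\in R$. We call $f$ a \textbf{local equation} of the map.

\subsection{Two lemmas on logarithmic vector fields}

Write $\Der$ for the free $R$-module of $k$-derivations of $R$. The value
$\delta_x$ of $\delta\in\Der$ at $x$ is its class in $\Der/\fm\Der=T_xX$.

\begin{definition}
For $f\in R$, the $R$-module of \textbf{logarithmic vector fields} along $f$ is
\[
\Der(f):=\{\delta\in\Der : \delta(f)\in fR\}.
\]
\end{definition}

\begin{lemma}\label{lem:log}
Let $\varphi$ be a splitting of $R$ with local equation $f$, and let $I$ be an
ideal with $\varphi(I)\subseteq I$. Then $\delta(I)\subseteq I$ for every
$\delta\in\Der(f)$.
\end{lemma}

\begin{proof}
Let $g\in I$ and put $\eta:=\delta(g)^{p-1}\delta$. Then $\eta(g)=\delta(g)^p$,
and $\eta(f)=af$ for some $a\in R$. Derivations kill $p^{\mathrm{th}}$ powers, so
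$\tau\circ\eta$ is $p^{-1}$-linear; let $c$ be its local equation. By the Leibniz
rule,
\begin{align*}
\delta(g)=\varphi\big(\delta(g)^p\big)=\tau\big(f\eta(g)\big)
&=\tau\big(\eta(fg)\big)-\tau\big(g\eta(f)\big)\\
&=\tau(cfg)-\tau(afg)=\varphi\big((c-a)g\big)\in I.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:extend}
Let $f_+,f_-\in R$ satisfy $\Der(f_+)+\Der(f_-)=\Der$. If $\alpha\in\Der(f_+)$ and
$\beta\in\Der(f_-)$ have the same value at $x$, then some $\delta\in\Der(f_+f_-)$
has this value too.
\end{lemma}

\begin{proof}
We have $\alpha-\beta\in\fm\Der$, so $\alpha-\beta=\alpha'-\beta'$ with
$\alpha'\in\fm\Der(f_+)$ and $\beta'\in\fm\Der(f_-)$. Take
$\delta:=\alpha-\alpha'=\beta-\beta'$. Then $\delta_x=\alpha_x$, and $\delta$ lies
in $\Der(f_+)\cap\Der(f_-)\subseteq\Der(f_+f_-)$.
\end{proof}

\section{Compatibly split subvarieties of $G/B$}

From now on $X=G/B$. Let $T\subseteq B$ be a maximal torus, $B^-$ the opposite
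Borel subgroup, and $W$ the Weyl group, with longest element $w_0$. The roots of
$B$ are taken to be positive, with half-sum $\rho$. The Lie algebras of $G$, $B$,
$B^-$ are $\fg$, $\fb$, $\fb^-$.

For $v,w\in W$ write $C_w:=BwB/B$ and $C^v:=B^-vB/B$, and let $X_w$ and $X^v$ be
their closures. The nonempty intersections $X_w^v:=X_w\cap X^v$ are the
\textbf{Richardson varieties}. They are irreducible (\cite{Ri}, \S3; \cite{BL},
Lemma 1).

Each element of $\fg$ defines a vector field on $X$. The orbit maps of $G$, $B$
and $B^-$ on $X$ are separable, because $X$ is the quotient $G/B$ and each cell is
parametrized isomorphically by a product of root subgroups. Hence for
$x\in C_w\cap C^v$ the values of these vector fields at $x$ are
\begin{equation}\label{eq:orbits}
\fg_x=T_xX,\qquad \fb_x=T_xC_w,\qquad \fb^-_x=T_xC^v.
\end{equation}

Put $\cL(\lambda):=G\times^Bk_{-\lambda}$, so that $\omega_X^{-1}=\cL(2\rho)$ and
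$T$ acts on the fiber of $\cL(\lambda)$ at $wB$ by $-w\lambda$. For $n\geq1$, the
highest and lowest weights of $H^0(X,\cL(n\rho))$ are $\pm n\rho$, and both have
multiplicity one. Let $\sigma_+$ and $\sigma_-$ be highest and lowest weight
vectors for $n=1$; they are eigenvectors of $B$ and $B^-$ respectively. Then
$\sigma_\pm^{p-1}$ are highest and lowest weight vectors of the Steinberg module
$\St:=H^0(X,\cL((p-1)\rho))$.

\begin{definition}
A splitting $\psi$ of $X$ is \textbf{$B$-canonical} if
$\psi=\theta(\sigma_-^{p-1}\otimes1)$ for some map of $B$-modules
$\theta:\St\otimes k_{(p-1)\rho}\to H^0(X,\omega_X^{1-p})$.
\end{definition}

The next proposition is classical (\cite{Ra}, \cite{Mat}; cf.\ \cite{BK}, \S2.3
and \S4.1). We recall a proof for completeness.

\begin{proposition}\label{pr:classical}
Let $\psi$ be the $B$-canonical splitting of $X$. After rescaling $\sigma_+$, we
have $\psi=\sigma_+^{p-1}\sigma_-^{p-1}$. Every Richardson variety is compatibly
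split by $\psi$.
\end{proposition}

\begin{proof}
As the $B$-orbit of $w_0B$ is dense, a $B$-module map $\theta$ as above is
determined by its composite with evaluation at $w_0B$. That composite is a
$T$-equivariant map from $\St\otimes k_{(p-1)\rho}$ to a line of weight
$2(p-1)\rho$, and this weight occurs just once in the source. So $\theta$ is a
scalar multiple of the $B$-module map $s\otimes1\mapsto\sigma_+^{p-1}s$. This gives
the formula for $\psi$.

For $w\neq w_0$ we have $-w\rho\neq\rho$, so $\sigma_+$ vanishes at $wB$ and hence
on $X_w$. Thus, if $h$ locally defines a Schubert divisor, a local equation of
$\psi$ has the form $h^{p-1}u$. Then $\psi(hg)=\tau(h^pug)=h\tau(ug)$, so Schubert
divisors are compatibly split. If $X_w$ has codimension at least $2$, then $w$ is
the bottom of a Bruhat interval of length $2$, and such an interval has two middle
elements $y\neq y'$ (\cite{BB}, Theorem 2.2.6 and Lemma 2.7.3). By dimension, $X_w$
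is a component of $X_y\cap X_{y'}$. So all $X_w$ are compatibly split, by fact (i)
and descending induction. The same argument with $\sigma_-$ applies to the $X^v$,
and fact (i) then applies to the $X_w^v$.
\end{proof}

We can now prove Hague's theorem.

\begin{theorem}\label{th:main}
The closed subvarieties of $G/B$ that are compatibly split by the $B$-canonical
splitting $\psi$ are exactly the unions of Richardson varieties.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:classical} and fact (i), it remains to show that an
irreducible compatibly split subvariety $Y$ is a Richardson variety. The finitely
many locally closed sets $C_w\cap C^v$ cover $X$, so one of them contains a dense
open subset of $Y$. Then $Y\subseteq X_w^v$, and we may choose a smooth point $x$
of $Y$ in $C_w\cap C^v$. Let $I\subseteq R=\cO_{X,x}$ be the ideal of $Y$.

Write $\sigma_\pm^{p-1}=f_\pm e$, where $e$ generates $\cL((p-1)\rho)$ at $x$. Then
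$f_+f_-$ is a local equation of $\psi$. For $z\in\fb$, the section
\[
z\cdot(f_+e)=z(f_+)\,e+f_+\,(z\cdot e)
\]
is a scalar multiple of $f_+e$, and so $z(f_+)\in f_+R$. Thus the vector fields of
$\fb$ lie in $\Der(f_+)$. In the same way, those of $\fb^-$ lie in $\Der(f_-)$.
The vector fields of $\fg=\fb+\fb^-$ generate $\Der$, by \eqref{eq:orbits} and
Nakayama's lemma. Hence $\Der(f_+)+\Der(f_-)=\Der$.

Let $\xi\in T_xX_w^v$. Since $C_w$ is open in $X_w$ and $C^v$ is open in $X^v$, we
have $\xi\in T_xC_w\cap T_xC^v=\fb_x\cap\fb^-_x$. By Lemma \ref{lem:extend},
$\xi=\delta_x$ for some $\delta\in\Der(f_+f_-)$. By Lemma \ref{lem:log},
$\delta(I)\subseteq I\subseteq\fm$, so $\xi\in T_xY$. Therefore
\[
\dim X_w^v\;\leq\;\dim T_xX_w^v\;\leq\;\dim T_xY\;=\;\dim Y.
\]
As $X_w^v$ is irreducible and contains $Y$, we conclude that $Y=X_w^v$.
\end{proof}

\end{document}
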